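# Screened $f(R)$ gravity from ordinary and entropy-corrected holographic and new agegraphic dark energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which flat FRW histories can be reproduced, to arbitrary accuracy in the scale factor, by theories $R+f(R)$ with $f_{RR}>0$ and arbitrarily small $|f_R|$. This is possible if and only if $a^{-3}$, as a function of the dark density, is the Abel transform of a concave nondecreasing function. That function determines the Lagrangians, and a rapidly oscillating scalaron supplies the whole dark sector. For holographic dark energy with $0.8\le c\le1$ we reconstruct the self-consistent history from the matter era to $\Omega_\Lambda=0.7$, including its phantom crossing. The entire past and future can be reconstructed if and only if $c=1$. For new agegraphic dark energy we find the exact time at which the reconstruction ends. The reconstructions persist under entropy corrections. All results concern the homogeneous background.

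## 1 Introduction

Two proposals for the dark energy (DE) that accelerates the universe are motivated by quantum gravity. The holographic DE (HDE) density is fixed by the future event horizon [1], and the new agegraphic DE (NADE) density by the conformal time [2]. Logarithmic corrections to the horizon entropy lead to the entropy-corrected versions, ECHDE and ECNADE [3].

Modified gravity offers a geometric description of the same histories. Karami and Khaledian [4] obtained $f(R)$ models for all four densities, on prescribed big-rip, power-law and de Sitter scale factors. Such backgrounds contain no transition from matter domination to acceleration. Wu and Zhu [5] treated HDE with matter numerically, and noted that the curvature turns around when $c<1$. Recent reconstructions consider other entropies and cut-offs [6,7].

The closing discussion of [4] points to solar system tests as a difficulty. Screening a body with Newtonian potential $\Phi_N$ requires $|\Delta f_R|\lesssim\frac23\Phi_N$. From this, Brax et al. [8] estimated $|1+\omega_\Lambda|\Omega_\Lambda<10^{-4}$ for a scalaron that varies on the Hubble time, which excludes HDE and NADE. Campanella Galanti and Piattella [9] recently found that a smoothly evolving $f(R)$ background can replace only a negligible fraction of the dark matter.

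These arguments leave out a rapidly oscillating scalaron, which is known to act as dark matter [10,11]. The averaged equation of state of an oscillating field follows from its adiabatic invariant [12,13], and convex potentials give $\omega\ge-1/3$ [14]. Recovering a potential well by Abel inversion is classical [15]. We use these ideas to solve the inverse problem for $f(R)$ gravity with $f_R\to0$. To our knowledge, the resulting necessary and sufficient criterion is new, as are the reconstructions below. In contrast with [4], they follow the actual solutions of the DE models with matter, and they satisfy $f_{RR}>0$ and $|f_R|<\varepsilon$ at every curvature, for any prescribed $\varepsilon>0$.

Section 2 gives the field equations, and section 3 proves the criterion. Sections 4 to 6 apply it to HDE, NADE and their entropy-corrected versions. Section 7 contains our conclusions.

## 2 The equations of $f(R)$ modified gravity

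We set $8\pi G=1$ and take the Lagrangian $\frac12[R+f(R)]+L_{\rm matter}$ in the metric formalism. We call a smooth $f$ *admissible* if $1+f_R>0$ and $f_{RR}>0$. These are the usual conditions against ghosts and the Dolgov–Kawasaki instability. Put
$$\varphi=f_R,\qquad F=1+\varphi,\qquad U(\varphi)=R\varphi-f .$$
Then $U_\varphi=R$, and $U$ is strictly convex.

The matter density $\rho_M$, with pressure $p_M$, consists of dust $\rho_b\propto a^{-3}$ and possibly radiation. For a flat FRW metric the field equations are
$$3FH^2+3H\dot\varphi=\rho_M+\tfrac12U,\qquad 3(\ddot\varphi+3H\dot\varphi)=\rho_b+2U-FU_\varphi. \tag{1}$$
Define the Einstein-frame Hubble rate and the scalaron energy by
$$h=\frac{1}{\sqrt F}\Big(H+\frac{\dot\varphi}{2F}\Big),\qquad \mathcal E=\frac{3\dot\varphi^2}{4F}+\frac U2 .$$
They obey
$$3F^2h^2=\rho_M+\mathcal E,\qquad -2\dot h=F^{-3/2}\Big(\frac{3\dot\varphi^2}{2F}+\rho_M+p_M\Big). \tag{2}$$

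A *history* is a smooth $a(t)$ with $H>0$ on an open interval. Its dark density is $\rho=3H^2-\rho_M$. We assume that $\rho$ is not constant on any subinterval.

**Definition.** A history has a *screened reconstruction* if on every compact subinterval there are admissible theories $f_j$, with solutions $a_j(t)$ for the same $\rho_M(a)$, such that $a_j\to a$ and $\varphi_j\to0$ uniformly.

Redshifts and comoving distances then converge as well. We do not require $H_j$ to converge.

## 3 Screened reconstruction of a general history

Let $W\not\equiv0$ be continuous, concave, nondecreasing and nonnegative on $[\Lambda,\infty)$. Define
$$S(\rho)=\int_{[\Lambda,\rho]}(\rho-u)^{1/2}\,dW(u)=\frac12\int_\Lambda^\rho\frac{W(u)\,du}{\sqrt{\rho-u}}, \tag{3}$$
where $dW$ includes an atom of mass $W(\Lambda)$ at $\Lambda$. For $\rho>\Lambda$ we have $S_\rho=\frac12\int(\rho-u)^{-1/2}dW>0$.

**Theorem 1.** *A history has a screened reconstruction if and only if, on every compact subinterval, there is such a pair $(\Lambda,W)$ with $\rho>\Lambda$ and*
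$$a^{-3}=S(\rho). \tag{4}$$
*The theories $f_j$ can be chosen to depend only on $(\Lambda,W)$, and to satisfy $f_{j,RR}>0$ and $|f_{j,R}|<1/j$ for all real $R$.*

### 3.1 Averaging

We need an averaging statement that holds for arbitrary sequences of convex potentials.

**Lemma.** *Consider admissible solutions on a compact time interval, with $h_j$ and $1/a_j$ uniformly bounded and $\mathcal E_j\to\rho(t)$ uniformly. Let $\varphi_j$ take values in compact intervals $K_j$ of length $\ell_j>0$ that shrink to $\{0\}$. Put*
$$\Lambda_j=\min_{K_j}\tfrac12U_j,\qquad W_j(u)=\ell_j^{-1}\big|K_j\cap\{\tfrac12U_j\le u\}\big| .$$
*Suppose that $\Lambda_j\to\Lambda<\min\rho$ and $W_j\to W>0$ on $(\Lambda,\infty)$. Then $\frac32\dot\varphi_j^2$ converges weakly to $S(\rho)/S_\rho(\rho)$.*

*Proof.* Drop the index where possible and write $u=U/2$. Choose $d>0$ with $\rho\ge\Lambda+3d$. Along the solutions $u$, $\dot\varphi$ and $H$ are bounded, so (1) gives $3\ddot\varphi=-FU_\varphi+O(1)$.

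Where $u\ge\Lambda_j+d$, convexity gives $|U_\varphi|\ge2d/\ell$. For large $j$ the acceleration there points towards the minimum of $U$, and
$$|\ddot\varphi|\ge d/(2\ell). \tag{5}$$
Where $u\le\Lambda_j+d$, we have $|\dot\varphi|\ge\sqrt d$. An interval on which $\varphi$ is monotone has at most two pieces of the first kind and one of the second. Its duration is therefore $O(\ell)$. By (5), the turning points are isolated and alternate between the two sides of the minimum.

Consider a swing between consecutive turning points, and let $E$ be the value of $\rho$ at its start. On the swing $\mathcal E=E+o(1)$, uniformly over all swings. Fix $0<\zeta<d$. On the two end pieces where $u>E-\zeta$, we have $|\dot\varphi|=O(\sqrt\zeta)$, so by (5) they last $O(\ell\sqrt\zeta)$. In between, $\varphi$ crosses the set $\{U/2\le E-\zeta\}\cap K_j$ once, with $\dot\varphi^2=\frac43(E-u)(1+o(1))$.

Each $W_j$ is concave on $[\Lambda_j,\infty)$ and bounded by 1. Its slope is thus at most $1/d$ for $u\ge\Lambda_j+d$, and the same holds in the limit. Changing variable from $t$ to $u$ gives
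$$\int_{\rm swing}dt=\sqrt3\,\ell\,\big[S_\rho(E)+O(\sqrt\zeta)+o(1)\big],\qquad
\int_{\rm swing}\dot\varphi^2dt=\frac{2\ell}{\sqrt3}\big[S(E)+O(\sqrt\zeta)+o(1)\big].$$
Let $j\to\infty$ and then $\zeta\to0$. The mean of $\frac32\dot\varphi^2$ over each swing tends uniformly to $S/S_\rho$. The incomplete swings at the two ends contribute $o(1)$. ∎

Suppose also that $a_j\to a$ and $h_j\to H$ uniformly. The limit of (2) is then $3H^2=\rho_M+\rho$ and $-2\dot H=S/S_\rho+\rho_M+p_M$. Hence
$$\dot\rho=-3H\,S/S_\rho,\qquad a^3S(\rho)=\text{constant}. \tag{6}$$

### 3.2 Proof of Theorem 1

*Necessity.* Given $[t_0,t_1]$, choose $t_-<t_0$ and $t_+>t_1$ in the domain of the history. Take a reconstructing sequence on a still larger interval.

By (2), $h_j$ is nonincreasing. Moreover $\sqrt{F_j}\,h_j$ is the derivative of $\ln(\sqrt{F_j}\,a_j)$, which converges uniformly to $\ln a$. Bounding $h_j(t)$ by its averages just before and just after $t$ shows that $h_j\to H$ uniformly on $[t_-,t_+]$. Thus $\mathcal E_j\to\rho$ uniformly there.

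Integrating the second equation of (2) shows that $\int\dot\varphi_j^2dt$ is bounded, and hence so is $\int|U_j|dt$. It also gives $\dot\rho\le0$, so $\rho$ is strictly decreasing.

Let $K_j=\varphi_j([t_-,t_+])$, and let $\varphi_*$ minimize $U_j$ on $K_j$. Convexity gives
$$(\varphi-\varphi_*)U_\varphi\ge U-2\Lambda_j .$$
Multiply the second equation of (1) by $\theta a^3(\varphi-\varphi_*)/F$, where $\theta\ge0$ is a fixed nonzero cut-off function in $(t_-,t_+)$. Integration by parts yields
$$\int\theta a^3(U-2\Lambda_j)\,dt\le\int\theta a^3\frac{\varphi-\varphi_*}{F}(\rho_b+2U)\,dt+3\int a^3\dot\varphi\,\frac{d}{dt}\Big[\theta\,\frac{\varphi-\varphi_*}{F}\Big]dt=O(1).$$
So $\Lambda_j$ is bounded below. Along a subsequence, $\Lambda_j\to\Lambda\le\rho(t_+)<\rho(t_1)$.

The concave functions $W_j$ lie between 0 and 1, and equal 1 above the bounded energies $\max\mathcal E_j$. A further subsequence therefore converges on $(\Lambda,\infty)$ to a positive, concave, nondecreasing $W$. The Lemma and (6) give (4) after rescaling $W$.

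*Sufficiency.* Define
$$V(\xi)=\inf\{u\ge\Lambda:\ W(u)\ge2|\xi|\}\in[\Lambda,\infty].$$
This function is even, convex and lower semicontinuous, and $\{V\le u\}$ has length $W(u)$. Choose even smooth functions $V_j$ on $(-j,j)$ that have positive second derivative, diverge at $\pm j$, and converge pointwise to $V$. For example, mollify $\inf_z[V(z)+j(\xi-z)^2]$ on a sufficiently small scale and add $(j^2-\xi^2)^{-1}$. The lengths of their sublevel sets converge to $W(u)$ for $u>\Lambda$.

For $j\ge2$ set
$$U_j(\varphi)=2V_j(j^2\varphi),\qquad f_j(R)=\sup_{|\varphi|<1/j}\,[R\varphi-U_j(\varphi)]. \tag{7}$$
Each $f_j$ is smooth on the real line, with $f_{j,RR}>0$ and $|f_{j,R}|<1/j$.

On $[t_0,t_1]$, start with $a_j=a(t_0)$, $h_j=H(t_0)$ and $\varphi_j=0$. For large $j$ we can choose $\dot\varphi_j$ so that $\mathcal E_j=\rho(t_0)$, which satisfies the constraint in (2). Let $T_j\le t_1$ be the last time up to which
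$$h_j\ge\tfrac12\min H,\qquad \mathcal E_j\ge\tfrac12(\Lambda+\min\rho). \tag{8}$$

Since $h_j$ decreases, $\mathcal E_j\le M:=12H(t_0)^2$ until then. So $\varphi_j$ stays in $K_j=\{U_j/2\le M\}$, and $\dot\varphi_j$ is uniformly bounded. The solution cannot break down, and $\ln a_j$, $h_j$ and $\mathcal E_j$ are uniformly Lipschitz. In particular $T_j-t_0$ is bounded below.

The Lemma applies to any convergent subsequence, with limiting width $\min(W,W(M))/W(M)$. By (6) and the initial data, the limit solves
$$3(\dot a/a)^2=\rho_M(a)+S^{-1}(a^{-3}),\qquad \dot a>0 .$$
This autonomous equation has a unique solution, namely the given history. Both inequalities in (8) are strict for that history. Hence $T_j=t_1$ for large $j$, and $a_j\to a$. ∎

Where $W$ is smooth and strictly concave, (7) is a regularization of the parametric curve
$$R=\pm\frac{4j^2}{W_u},\qquad f=\frac{2W}{W_u}-2u .$$
For $W\propto\sqrt{u-\Lambda}$ this is $f=-2\Lambda+\text{const}\cdot R^2$, the model of [10].

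The oscillations are unavoidable. If $R_j$ stayed bounded, (1) would bound $\ddot\varphi_j$ and force $\dot\varphi_j\to0$, so $\rho$ would be constant. This is the regime of [8].

### 3.3 Differential tests

From now on a prime denotes $d/d\ln a$. Let $J$ be any positive constant multiple of $a^{-3}$, and put
$$m=\frac{d\rho}{dJ},\qquad \sigma=-\frac{m'}{3m},\qquad Z=\sigma+2\sigma^2+\frac{\sigma'}3 .$$
Here $\sigma$ is the squared adiabatic sound speed of the dark sector. When $m>0$,
$$J_\rho=\frac1m,\qquad J_{\rho\rho}=-\frac{\sigma}{m^2J},\qquad J_{\rho\rho\rho}=\frac{Z}{m^3J^2}. \tag{9}$$

**A necessary test.** We use the Borell–Brascamp–Lieb theorem [16] in the following form. If $G\ge0$ on $\mathbb R^2$ and $G^p$ is concave on its convex support, with $p>0$, then $(\int G\,d\xi)^{p/(1+p)}$ is concave on its support.

Since $S(\rho)=\int(\rho-V(\xi))_+^{1/2}d\xi$, the case $p=2$ shows that $S^{2/3}$ is concave. By (9), a screened reconstruction therefore requires
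$$m>0,\qquad \sigma\ge-\tfrac13. \tag{10}$$

**A sufficient test.** Assume $m>0$. Fix a final time $t_1$, and label quantities at that time by the subscript 1. Define
$$E_1=\tfrac32m_1J_1,\quad \Lambda=\rho_1-E_1,\quad k=J_1E_1^{-3/2},\quad \delta=\rho-\rho_1,\quad E=\rho-\Lambda,$$
$$Q(\delta)=\sqrt\delta\,\Big(\tfrac34kE^{-1/2}-J_{\rho\rho}\Big).$$
We claim that (4) holds for $t\le t_1$ if $Q$ is nondecreasing and $Q\le3k/4$.

The function $\Delta=kE^{3/2}-J$ vanishes with its first derivative at $\delta=0$, and $\Delta_{\delta\delta}=Q/\sqrt\delta$. Put
$$\psi(\delta)=\frac2\pi\int_0^1\frac{Q(z\delta)\,dz}{\sqrt{z(1-z)}}=\frac2\pi\int_0^\delta\frac{\Delta_{\delta\delta}(z)\,dz}{\sqrt{\delta-z}} .$$
Exchanging the order of integration gives $\int_0^\delta\sqrt{\delta-z}\,\psi(z)\,dz=\Delta$. So $J=S(\rho)$ for the choice
$$W(\Lambda)=0,\qquad W_u=\begin{cases}\frac32k,&\Lambda\le u\le\rho_1,\\[2pt] \frac32k-\psi(u-\rho_1),&u\ge\rho_1.\end{cases} \tag{11}$$
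Because $\psi$ is nondecreasing and $0\le\psi\le3k/2$, this $W$ is concave and nondecreasing. If the range of $\rho$ is bounded, we continue $W$ linearly. This proves the claim.

If $\rho\to\infty$ in the past, the bound $Q\le3k/4$ follows from the monotonicity of $Q$. Otherwise $W_u$ would eventually lie below a negative constant, and $J$ would become negative.

Let $s=J_1/J$, $\mu=m_1/m$ and $\kappa=\delta/(mJ)$. Then $\kappa=(1-s)\bar m/m$, where $\bar m$ is the mean of $m$ over $[J_1,J]$. By (9), the condition $Q_\delta\ge0$ reads
$$2\kappa Z-\sigma\le\Big(\frac{3s}{\mu}\Big)^{1/2}(2\kappa+3\mu s)^{-3/2}. \tag{12}$$
At $s=1$ this is just $\sigma\ge-1/3$. Taking $t_1$ slightly later than a given time, we see that **every history has a screened reconstruction near any time at which $m>0$ and $\sigma>-1/3$.**

## 4 Screened $f(R)$ reconstruction from the HDE model

The HDE density is $\rho_\Lambda=3c^2/R_h^2$, where $\dot R_h=HR_h-1$. As in [5], we consider a universe containing DE and dust $\rho_m$. A fraction $b$ of the dust, for instance the baryons, is retained as matter in the $f(R)$ theory. Thus
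$$\rho_M=b\rho_m,\qquad \rho=m_0\rho_m+\rho_\Lambda,\qquad m_0=1-b .$$
We take $J=\rho_m$ and write
$$\Omega=\Omega_\Lambda=x^2,\qquad y=\frac xc,\qquad r=\frac{\Omega}{1-\Omega},\qquad v=y(3-\Omega)-2 .$$
The HDE equations give $\omega_\Lambda=-\frac13-\frac23y$ and
$$r'=(1+2y)r,\qquad y'=\tfrac12y(1+2y)(1-\Omega),\qquad v'=\tfrac32(1-\Omega)^2y(1+2y).$$
It follows that
$$m=m_0+\tfrac23r(1-y),\qquad A:=m\sigma=\tfrac19r(1+2y)v,\qquad A'=(3+v)A+D,$$
$$D=\tfrac19r(1+2y)v'=\tfrac16\Omega(1-\Omega)y(1+2y)^2,\qquad Z=\Big(2+\frac v3\Big)\sigma+3\sigma^2+\frac{D}{3m}. \tag{13}$$

**Theorem 2.** *Let $0\le b\le1/6$.*

*(a) If $0.8\le c\le1$, the HDE history with $0<\Omega_\Lambda<0.7$ has a screened reconstruction, given by the single function (11).*

*(b) The entire HDE history has a screened reconstruction if and only if $c=1$.*

*Proof of (a).* We verify (12), with strict inequality, for the endpoint $\Omega_1=0.7$.

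**Step 1: general bounds.** We have $x\le y\le5x/4$. At the endpoint,
$$v_1\le0.406,\qquad A_1\le0.325,\qquad m_1\ge0.762 .$$
Since $v$ increases, $m$ rises while $v<0$ and falls afterwards. Hence $m\ge0.762$ throughout, and $m\ge m_0\ge5/6$ when $y\le1$. Also $m\le m_0+\frac23x^2/(1+x)\le m_0+0.255$.

For $c=1$ the scale factor is proportional to
$$\bar a(x)=x^2(1+x)(1-x)^{-1/3}(1+2x)^{-8/3},\qquad \bar a(\sqrt{0.7})<0.171 .$$
Because $y\ge x$, comparison in the equation for $r$ gives $s\ge(\bar a(x)/0.171)^3$. In particular $s\ge0.08$ for $x\ge1/2$. It also follows that
$$D/\sqrt s\le0.0148\,\chi(x),\qquad \chi=(1-x)^{3/2}(1+x)^{-1/2}(1+\tfrac52x)^2(1+2x)^4 .$$
The function $\ln\chi$ is concave. Its derivative is positive at $0.69$ and lies in $(-0.15,0)$ at $0.7$. Since $\chi(0.7)<31.63$ and $\chi(0.45)<20$, we obtain
$$D\le0.47\sqrt s\ \text{ always},\qquad D\le0.3\sqrt s\ \text{ for }\Omega\le\tfrac15. \tag{14}$$

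Finally let $\Phi(s)=\sqrt{3s}\,(2+s)^{-3/2}$. The function $\Phi/\sqrt s$ is convex, and its tangents at $s=0.1$ and $s=0.4$ give
$$\Phi/\sqrt s\ge\max(0.609-0.407s,\ 0.582-0.292s). \tag{15}$$

**Step 2: times with $\sigma\ge0$.** Here $y\ge2/3$, so $x>1/2$ and $s\ge0.08$. Inserting $y=(2+v)/(3-\Omega)$ and $\Omega\le0.7$ into $v'$ gives $v'\ge0.3215+0.2628v+0.051v^2$. For $0<v\le0.406$ this implies $v+v'/v\ge1.48$. Therefore
$$A'\ge4.48A,\qquad \sigma'\ge4.48\sigma+3\sigma^2. \tag{16}$$
Integrating backwards from $\sigma_1\le0.325/0.762$ gives
$$1/\sigma\ge3.014\,s^{-4.48/3}-0.67\ge2.96\,s^{-3/2}-0.67 .$$
Thus $\sigma\le0.383s^{3/2}$ for $s\le0.64$, and $\sigma\le0.437s^{3/2}$ in general.

From such a time onwards $m$ decreases, so $\kappa\le1-s$. By (16), $A/s$ increases. Hence $m-m_1=\int_s^1A\,ds/s\ge A(1-s)/s$, that is, $\mu\le1-\sigma(1-s)/s$. Using $(1-z)^{-p}\ge1+pz$, the right side of (12) is at least
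$$\Phi+\Gamma\sigma(1-s),\qquad \Gamma=\sqrt3\,(1+5s)\,s^{-1/2}(2+s)^{-5/2}.$$
The function $\Gamma$ is decreasing, with $\Gamma(0.64)>0.8$ and $\Gamma(1)=2/3$. By (13), it suffices to prove
$$\sigma\big[(1-s)(4.271-\Gamma+6\sigma)-1\big]+\frac{2(1-s)D}{3m}<\Phi. \tag{17}$$
We use (14) and $s^{3/2}(1-s)\le0.186$ in two ranges.

- Suppose $s\le0.64$. Then $y\le1$, because $y>1$ would give $\Omega>0.64$ and $s\ge r/r_1>0.76$. The left side of (17), divided by $\sqrt s$, is at most $0.383s(2.9-3.47s)+0.376(1-s)$. Subtracting this from $0.582-0.292s$ leaves at least $1.329s^2-1.027s+0.206$, which has negative discriminant.
- Suppose $s\ge0.64$. The corresponding bound is $0.437s(3.1-3.6s)_++0.412(1-s)$. The difference is at least the smaller of $1.573s^2-1.235s+0.17$ and $0.17+0.12s$. Both are positive in this range.

By (15), this proves (17).

**Step 3: times with $\sigma<0$.** Here
$$|A|\le\frac{x^2(1-x)(1+\frac52x)(2+x)}{9(1+x)}<0.08, \tag{18}$$
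where we used $x^2(1-x)\le4/27$. So $|\sigma|<0.1$.

By (16), $m$ falls by at most $3A_1/4.48<0.22$ after its maximum. Since $m_1\ge0.762$, this gives $\bar m\ge\frac34m$ and $\kappa\ge\frac34(1-s)$.

Let $\lambda\ge1$ be the largest value of $m$ between now and $t_1$, divided by its current value. The right side of (12) is at least $\Phi/\lambda^2$. Using $v\ge-2$, the left side is at most
$$|\sigma|(1-2\kappa)+\frac{2\kappa D}{3m}\le0.1\,s^{3/2}+\frac{2\lambda(1-s)D}{3m},$$
because $1-\frac32(1-s)\le s^{3/2}$.

We always have $\lambda\le1.306$. For $\Omega\ge1/5$, the fact that $m$ is still rising gives $m\ge m_0+0.073$, and hence $\lambda\le1.201$. In either case (14) gives $2\lambda^3D/(3m)\le0.6\sqrt s$. It remains to note that
$$0.171s+0.6(1-s)<0.609-0.407s .$$
By (15), this proves (a).

*Proof of (b).* As $\Omega\to1$, we have $m\to-\infty$ if $c<1$, and $\sigma\to-\frac13(1+2/c)$ if $c>1$. Both violate (10).

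For $c=1$ we have $m_0\le m\le m_0+\frac13$ and $v=-(1-x)^2(2+x)<0$. Bound (18), with $1+2x$ in place of $1+\frac52x$, gives $|\sigma|<0.1$ for all $x<1$. Moreover
$$\frac{D}{3|A|}=\frac{x(1+x)^2(1+2x)}{2(2+x)}\le2x\le2+\frac v3,$$
so $Z\le3\sigma^2$ by (13).

Take $\Lambda=\lim_{a\to\infty}\rho$. Then $E=\rho-\Lambda=\int_0^Jm\,dJ$, and $e=E/(mJ)\le1.4$. The function $P(E)=\sqrt E\,J_\rho$ is concave, since (9) gives
$$mE^{3/2}P_{EE}=-\tfrac14-e\sigma+e^2Z\le-\tfrac14+0.14+3(0.14)^2<0 .$$
Abel inversion shows that $J=S(\rho)$ for
$$W(\Lambda+u)=\frac2\pi\int_0^1\frac{P(uz)\,dz}{\sqrt{z(1-z)}} .$$
This function is concave and nonnegative on a half-line, and hence nondecreasing. Theorem 1 applies. ∎

Part (a) includes the value $c=0.818$ quoted in [4]. For $c<\sqrt{0.7}$, the reconstructed history passes from $\omega_\Lambda>-1$ to $\omega_\Lambda<-1$. The crossing is an apparent one, of the kind discussed in [17]: the total dark density decreases throughout.

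For $c=0.8$ the history also passes the curvature turnaround noted in [5]. Indeed, $R'=-3\rho_m[1+\frac23r(1-y)-3A]$ is negative at early times and positive at $\Omega=0.7$.

The scalaron must supply some of the dark matter. For $b=1$ one finds $-3\sigma=1+\frac32y+O(y^2)$ at early times, which contradicts (10).

## 5 Screened $f(R)$ reconstruction from the NADE model

Now $\rho_\Lambda=3n^2/\eta^2$, with $\eta=\int_0^t dt/a$ and a matter-dominated past. We keep the meanings of $b$, $m_0$, $\Omega$, $r$ and $J$, and redefine
$$y=\frac1{aH\eta},\qquad q=\tfrac32-y,\qquad \nu=1-\Omega .$$
The background equations are
$$r'=2qr,\qquad \nu'=-2q\nu(1-\nu),\qquad y'=y(\nu q-1).$$
Initially $y\to1/2$. While $q>0$, the quantity $a^3H^2\propto1+r$ increases, which gives $\eta\ge2/(aH)$. Hence $0<y\le1/2$ at all times. We also have
$$m=m_0+\tfrac23ry,\qquad m'=g\,(m-m_0),\qquad g=2-2y+\nu q>1. \tag{19}$$

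**Theorem 3.** *Let $n>0$ and $0\le b<1$. There is a unique scale factor $a_*$ at which*
$$\tfrac23\,ry\,(g-1)=1-b. \tag{20}$$
*The NADE history on $(0,a_1)$ has a screened reconstruction if and only if $a_1\le a_*$. If $b\le1/5$, then $\Omega_\Lambda(a_*)>7/8$.*

*Proof.* Direct differentiation gives
$$g^2-g+g'=2-4y+4y^2-\nu y(5-4y)+\nu^2q(3q-y)\ge1-\tfrac32\nu+\tfrac52\nu^2>\tfrac34 .$$
Therefore $m''-m'>\frac34(m-m_0)$. It follows that $m'-m$ increases strictly from $-m_0$ to $+\infty$. Its unique zero is (20). Beyond that zero $\sigma<-1/3$, so (10) proves necessity.

Now let $a_1\le a_*$. For $a\le a_1$ we have $0<m'\le m$ and $m''\ge m'$. Thus
$$-\tfrac13\le\sigma<0,\qquad \sigma'\le0,\qquad Z\le\sigma(1+2\sigma).$$
Use the construction of section 3.3, and put $e=E/(mJ)$. Then $e_1=3/2$ and $e'=3[e(1+\sigma)-1]$. The function $G=e(1+\sigma)-1$ satisfies $G_1\ge0$ and $G'\le3(1+\sigma)G$. So $G\ge0$ at all earlier times, and
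$$2e(1+2\sigma)\ge\frac{2(1+2\sigma)}{1+\sigma}\ge1 .$$
This gives $2eZ\le\sigma$. By (9), $\sqrt E\,J_{\rho\rho}$ is therefore nonincreasing in $\rho$. Its value at $\rho_1$ is at most $3k/4$, because $\sigma_1\ge-1/3$. Hence
$$Q=\sqrt{\delta/E}\;\big(\tfrac34k-\sqrt E\,J_{\rho\rho}\big)$$
is a product of nonnegative nondecreasing functions. This proves sufficiency. If $a_1<a_*$, the second factor is positive and (12) is strict.

Finally, maximizing over $y$ gives
$$y(g-1)=y\Big[\frac{5-3\Omega}{2}-(3-\Omega)y\Big]\le\frac{(5-3\Omega)^2}{16(3-\Omega)} .$$
At $\Omega=7/8$ the left side of (20) is therefore less than $0.775<4/5$. ∎

So the reconstruction extends beyond the present epoch for every $n$ when $b\le1/5$, but never to the infinite future. For $b=1$, equation (19) gives $\sigma=-g/3<-1/3$, and no interval can be reconstructed.

## 6 Screened $f(R)$ reconstruction from the ECHDE and ECNADE models

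With $L=R_h$ or $L=\eta$, the corrected densities are [3]
$$\rho_\Lambda=\frac{3\gamma^2}{L^2}+\frac{\alpha\ln L^2+\beta}{L^4},$$
where $\gamma=c$ or $\gamma=n$, respectively.

**Theorem 4.** *Fix $\gamma$, $b$ and a compact range $[a_0,a_1]$ inside one of the intervals of Theorem 2(a) or Theorem 3. Consider the corrected solution with the same $\rho_m$ and $L$ at $a_1$. There is $\varepsilon_0>0$, independent of the overall length scale $L_1$, such that this solution has a screened reconstruction on $(a_0,a_1)$ whenever*
$$\frac{|\alpha|\,(1+|\ln L_1^2|)+|\beta|}{L_1^2}<\varepsilon_0. \tag{21}$$

*Proof.* In the HDE case, first enlarge the range so that it ends at $\Omega=0.7$. This endpoint serves as $t_1$ in section 3.3.

Measure lengths and times in units of $L_1$. The correction then has coefficients $\alpha/L_1^2$ and $(\alpha\ln L_1^2+\beta)/L_1^2$. The evolution equation is $L'=L-1/H$ or $L'=1/(aH)$, with $3H^2=\rho_m+\rho_\Lambda$. Its solution depends smoothly on these two coefficients on a compact range of $a$. In particular, $\rho(J)$ depends continuously on them in $C^3$.

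For the uncorrected solution, $m>0$ and (12) is strict. Thus $Q$ is strictly increasing on a half-line, and $Q<3k/4$ on the compact range. All three strict inequalities persist for small coefficients. The sufficient test of section 3.3 then applies. ∎

For fixed $\alpha$ and $\beta$, condition (21) holds once the cut-off is large enough in Planck units. If the uncorrected HDE history crosses $\omega_\Lambda=-1$ inside the range, so does the corrected one for sufficiently small $\varepsilon_0$. The quintessence-to-phantom transition discussed in [4] is thus realized on a background that solves the ECHDE equations with matter.

## 7 Conclusions

We characterized the flat FRW histories that are limits of $f(R)$ cosmologies with $f_{RR}>0$ and $f_R\to0$. The criterion is the concavity of one Abel transform, and it gives the Lagrangians through (7). Since $|f_R|<1/j$ at all curvatures, the thin-shell inequality can be met for any prescribed Newtonian potential, although the averaged expansion differs substantially from $\Lambda$CDM.

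We applied the criterion to the four DE models of [4]. HDE with $0.8\le c\le1$ is reconstructed up to $\Omega_\Lambda=0.7$, and its entire history is reconstructible exactly when $c=1$. NADE is reconstructible exactly up to the time (20). The entropy-corrected models inherit these reconstructions on compact ranges.

Several limitations remain:

- The scale factor converges, but $H_j$ and $R_j$ oscillate rapidly. Section 3.2 shows that this cannot be avoided.
- The theories contain the constant $\Lambda$, so they do not explain its size. This agrees with the obstruction to self-acceleration in [18].
- Theorem 1 allows radiation, but the applications neglect it. We do not claim that the numerical ranges in Theorem 2(a) are optimal.
- We have not analysed inhomogeneous perturbations or solved for the field in the solar system. An oscillating field with $\sigma<0$ is expected to be unstable at long wavelengths [19], and $\sigma<0$ during part or all of each history above. Our results therefore settle the background question, but do not establish that these models are observationally viable.
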